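\documentclass[11pt,a4paper,fleqn]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{hyp}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\WS}{W_2(\Omega)}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\neb}{\hat{\bnu}_{n,\underline{p}}}
\newcommand{\seb}{\hat{\bnu}^{h}_{n,\underline{p}}}

\title{Short proofs of the exact risk and of the minimax lower bound for estimating a Wasserstein barycenter on the real line}
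\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider $n$ independent random probability measures on $\R$, each known only through a finite sample, and the estimation of their population Wasserstein barycenter. Bigot, Gouet, Klein and L\'opez computed the exact quadratic risk of the empirical barycenter for samples of equal size, and they proved a minimax lower bound of order $n^{-1/2}$. We give a short, self-contained proof of each result. The risk formula is Pythagoras' theorem, applied to the estimation error at a random quantile level. No density is used, and the argument covers samples of unequal sizes and measures with atoms. The lower bound follows from the triangle inequality on an event where two models produce the same data. No information inequality is used, and the constant improves by a factor larger than ten.
\end{abstract}

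\section{Introduction}

Let $\bnu$ be a random probability measure on an interval $\Omega\subset\R$. Its population barycenter $\nu_0$ is the minimizer of $\mu\mapsto\E[d_W^2(\bnu,\mu)]$, where $d_W$ is the quadratic Wasserstein distance. We wish to estimate $\nu_0$ from $n$ experimental units. The $i$-th unit carries an unobserved copy $\bnu_i$ of $\bnu$, and it provides a sample $X_{i,1},\ldots,X_{i,p_i}$ from $\bnu_i$. The natural estimator is the barycenter $\neb$ of the $n$ empirical measures.

Bigot, Gouet, Klein and L\'opez \cite{BGKL16} established the rate of this estimator, and its optimality for large samples, through two theorems. Their Theorem 3.1 is an exact formula for $\E[d_W^2(\neb,\nu_0)]$ when the $p_i$ are equal. Their Theorem 3.4 is a lower bound on the risk of every estimator. Our purpose is to give simpler proofs of both.

\subsection{Main contributions}

In \cite{BGKL16}, the risk formula is obtained by writing the densities of the order statistics, computing their first two moments by changes of variable, and combining the result with an identity of Bobkov and Ledoux. We compute no such moment. Instead, we evaluate the error at a uniformly distributed quantile level and split it into three orthogonal parts, whose mean squares are the three terms of the formula. The same few lines give the exact risk for arbitrary $p_1,\ldots,p_n$, without absolute continuity (Theorem \ref{theo:exact}).

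The lower bound of \cite{BGKL16} uses a Gaussian random effects model, the Kullback divergence between correlated Gaussian vectors, a reduction to testing, and Theorem 2.2 of \cite{Tsy09}. We use instead two models in which a unit is translated, to the right or to the left, with probability $1/(4n)$. Most of the time no unit is translated, and the triangle inequality gives the result (Theorem \ref{theo:lower}).

Neither proof relies on a result of \cite{BGKL16}, or on any result beyond the basic properties of quantile functions. The two other theorems of that paper, which are upper bounds for unequal sizes and for smoothed barycenters, are recovered as corollaries.

\subsection{Related work in the literature}

The closest work is \cite{BGKL16}, of which a revised version appeared as \cite{BGKL18}. Our theorem numbers and comparisons refer to the preprint of June 2016 only. We know of no proof of its two theorems by a different method. Barycenters in the Wasserstein space go back to \cite{AC11}, and their estimation from discretely observed measures on the line is studied in \cite{PZ16}. More recently, Peng, Stijven, Wang and Gilbert \cite[Proposition 3.3]{PSWG26} gave the expectation of the quantile function of the empirical barycenter for random sample sizes. This corresponds to the bias term in our formula.

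The tools that we combine are known. Writing order statistics as images of uniform order statistics is classical, and it is used throughout the memoir of Bobkov and Ledoux \cite{BL19}. Their Corollary 4.5 is the case of Theorem \ref{theo:exact} with one unit and a deterministic measure. Separating the variation between units from the variation within units is the usual analysis of variance in two-stage sampling. Our use of a random rank is the probabilistic form of the fact that the $p$ densities of the uniform order statistics sum to $p$, which is used implicitly in \cite[Lemma A.1]{BGKL16}. The lower bound is an instance of Le Cam's two-point method. Its pair of rare, large shifts is borrowed from the scaled Bernoulli construction of Devroye, Lerasle, Lugosi and Oliveira \cite[Theorem 3.1]{DLLO16} for the estimation of a real mean.

\subsection{Organization of the paper}

Section \ref{sec:model} describes the model and the estimators. The results are stated in Section \ref{sec:rate}, and Section \ref{sec:conclusion} discusses their scope. The proofs are in the Appendix. As in \cite{BGKL16}, random measures and their quantile functions are printed in bold.

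\section{Wasserstein barycenters in a model of random measures}\label{sec:model}

\subsection{Barycenters in the Wasserstein space}

Let $\WS$ be the set of probability measures on $\Omega$ with a finite second moment, and let $W_2^{ac}(\Omega)$ be the subset of absolutely continuous ones. The quantile function of a measure $\mu$ with distribution function $F_\mu$ is $F_\mu^-(\alpha)=\inf\{x:F_\mu(x)\ge\alpha\}$, for $0<\alpha<1$. The quantile functions of the elements of $\WS$ are exactly the nondecreasing, left-continuous, square-integrable maps from $(0,1)$ to $\Omega$. If $U$ is uniform on $(0,1)$, then $F_\mu^-(U)$ has law $\mu$. The map $(\mu,\alpha)\mapsto F_\mu^-(\alpha)$ is jointly measurable, since $F_\mu^-(\alpha)\le x$ if and only if $\alpha\le F_\mu(x)$.

\begin{defin}
The Wasserstein distance on $\WS$ is $d_W(\mu,\nu)=\|F_\mu^--F_\nu^-\|$, where $\|\cdot\|$ is the norm of $L^2(0,1)$. A random measure $\bnu\in\WS$, with quantile function $\bF^-$, is square-integrable if $\E\|\bF^-\|^2<\infty$. In that case we put
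\[
\var(\bnu)=\int_0^1\var\big(\bF^-(\alpha)\big)\,d\alpha .
\]
\end{defin}

The next fact is well known (see \cite[Proposition 4.1]{BGKL17}). We include its proof for completeness.

\begin{prop}\label{prop:bar}
A square-integrable random measure $\bnu$ has a unique barycenter $\nu_0$, whose quantile function is $F_0^-(\alpha)=\E[\bF^-(\alpha)]$, $0<\alpha<1$.
\end{prop}

\begin{proof}
By monotonicity, $|\bF^-(\alpha)|\le\|\bF^-\|\min(\alpha,1-\alpha)^{-1/2}$. Hence $F_0^-=\E[\bF^-]$ is well defined, and it is left-continuous by dominated convergence. It is also nondecreasing, $\Omega$-valued and square-integrable, so it is the quantile function of some $\nu_0\in\WS$. By Fubini's theorem, $\E[d_W^2(\bnu,\mu)]=\var(\bnu)+d_W^2(\nu_0,\mu)$ for every $\mu\in\WS$.
\end{proof}

\subsection{The sampling model}

The integers $n,p_1,\ldots,p_n\ge1$ are fixed, and we write $\underline p=(p_1,\ldots,p_n)$.

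\begin{hyp}\label{A1}
The random measure $\bnu$ is square-integrable.
\end{hyp}

\begin{hyp}\label{A2}
The $n$ units $(\bnu_i,X_{i,1},\ldots,X_{i,p_i})$ are independent. Each $\bnu_i$ has the law of $\bnu$ and, given $\bnu_i$, the variables $X_{i,1},\ldots,X_{i,p_i}$ are iid with law $\bnu_i$.
\end{hyp}

The deformable model of \cite{BGKL16} is the special case where $\bnu$ and $\nu_0$ are also absolutely continuous. We write $\bF_i^-$ for the quantile function of $\bnu_i$.

\subsection{Non-smoothed empirical barycenter}

Let $\tilde\bnu_i=\frac1{p_i}\sum_{j}\delta_{X_{i,j}}$. Its quantile function is $\alpha\mapsto X^*_{i,\lceil p_i\alpha\rceil}$, where $X^*_{i,1}\le\cdots\le X^*_{i,p_i}$ is the ordered sample. The estimator $\neb$ is the minimizer of $\mu\mapsto\frac1n\sum_i d_W^2(\tilde\bnu_i,\mu)$. Proposition \ref{prop:bar}, applied to a measure drawn uniformly from $\tilde\bnu_1,\ldots,\tilde\bnu_n$, gives
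\begin{equation}\label{eq:estim}
F^-_{\neb}(\alpha)=\frac1n\sum_{i=1}^n X^*_{i,\lceil p_i\alpha\rceil},\qquad 0<\alpha<1 .
\end{equation}

\subsection{Smoothed empirical barycenter}

This estimator, which uses the kernel of \cite{PZ16}, appears only in Corollary \ref{coro:smooth}. Take $\Omega=[0,1]$. Let $\psi$ be a symmetric density on $\R$ with variance one and distribution function $\Psi$, and put $\psi_h(x)=\psi(x/h)/h$. For $y\in[0,1]$ and $h>0$, let $\kappa_h^y$ be the probability measure on $[0,1]$ with density
\begin{equation}\label{eq:kernel}
x\mapsto\psi_h(x-y)\big(1+2b_2\mathbf 1_{\{x>y\}}+2b_1\mathbf 1_{\{x<y\}}\big)+4b_1b_2,
\end{equation}
where $b_1=\Psi(-(1-y)/h)$ and $b_2=\Psi(-y/h)$. Given bandwidths $h_1,\ldots,h_n>0$, the estimator $\seb$ is the barycenter of the $n$ measures $\hat\bnu_i^{h_i}=\frac1{p_i}\sum_j\kappa_{h_i}^{X_{i,j}}$.

\section{Convergence rate of the empirical barycenters}\label{sec:rate}

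\subsection{Exact risk of the non-smoothed barycenter}

For $p\ge1$, let $Y^*_{1:p}\le\cdots\le Y^*_{p:p}$ be the order statistics of $p$ iid variables with law $\nu_0$, and let $\bmu_p$ be their empirical measure. We set
\[
m_p(\alpha)=\E\big[Y^*_{\lceil p\alpha\rceil:p}\big],\qquad
v_p=\frac1p\sum_{j=1}^p\var\big(Y^*_{j:p}\big),\qquad
e_p=\E\big[d_W^2(\bmu_p,\nu_0)\big].
\]
These quantities depend on the law of $\bnu$ only through $\nu_0$.

\begin{theo}\label{theo:exact}
Under Assumptions \ref{A1} and \ref{A2},
\begin{equation}\label{eq:exact}
\E\big[d_W^2(\neb,\nu_0)\big]=\frac{\var(\bnu)}n+\frac1{n^2}\sum_{i=1}^n v_{p_i}+\Big\|\frac1n\sum_{i=1}^n m_{p_i}-F_0^-\Big\|^2 .
\end{equation}
In particular, if $p_1=\cdots=p_n=p$, then
\begin{align}
\E\big[d_W^2(\neb,\nu_0)\big]
&=\frac{\var(\bnu)}n+\frac{v_p}n+\sum_{j=1}^p\int_{(j-1)/p}^{j/p}\big(\E[Y^*_{j:p}]-F_0^-(\alpha)\big)^2d\alpha\label{eq:equal1}\\
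&=\frac{\var(\bnu)}n+\frac{1-n}{n}\,v_p+e_p .\label{eq:equal2}
\end{align}
\end{theo}

Equalities \eqref{eq:equal1} and \eqref{eq:equal2} are the two assertions of \cite[Theorem 3.1]{BGKL16}. Only the first term of \eqref{eq:exact} involves the fluctuations of $\bnu$ around $\nu_0$. These fluctuations therefore add exactly $\var(\bnu)/n$ to the risk, whatever the sample sizes.

\subsection{Upper bounds for non-smoothed and smoothed barycenters}

\begin{coro}\label{coro:upper}
Under Assumptions \ref{A1} and \ref{A2},
\[
\E\big[d_W^2(\neb,\nu_0)\big]\le\frac{\var(\bnu)}n+\Big(\frac1n\sum_{i=1}^n\sqrt{e_{p_i}}\Big)^2,
\qquad\text{and}\qquad e_{p_i}\le\E\big[d_W^2(\tilde\bnu_i,\bnu_i)\big].
\]
\end{coro}

Taking square roots and using Jensen's inequality gives
\begin{equation}\label{eq:upper}
\E\big[d_W(\neb,\nu_0)\big]\le\sqrt{\frac{\var(\bnu)}n}+\frac1n\sum_{i=1}^n\sqrt{\E\big[d_W^2(\tilde\bnu_i,\bnu_i)\big]},
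\end{equation}
which is \cite[Theorem 3.2]{BGKL16}.

\begin{coro}\label{coro:smooth}
Suppose that $\Omega=[0,1]$ and that Assumptions \ref{A1} and \ref{A2} hold. Then, for all positive bandwidths,
\[
\E\big[d_W(\seb,\nu_0)\big]\le\sqrt{\frac{\var(\bnu)}n}+\frac2n\sum_{i=1}^n h_i+\frac1n\sum_{i=1}^n\sqrt{e_{p_i}} .
\]
\end{coro}

To turn these bounds into explicit rates we quote, as \cite{BGKL16} does, Theorem 5.1 of \cite{BL19}. It states that if $\mu\in W_2^{ac}(\R)$ has density $f$ and distribution function $F$, then the expected squared distance between $\mu$ and the empirical measure of $p$ iid draws from $\mu$ is at most
\begin{equation}\label{eq:BL}
\frac{2J_2(\mu)}{p+1},\qquad\text{where}\quad J_2(\mu)=\int_{\{0<F<1\}}\frac{F(x)(1-F(x))}{f(x)}\,dx .
\end{equation}
If $\bnu$ is absolutely continuous, applying this conditionally on $\bnu_i$ yields $e_{p_i}\le2\E[J_2(\bnu)]/p_i$. Corollary \ref{coro:smooth} then gives \cite[Theorem 3.3]{BGKL16}, with $C_\psi=4$ in the notation of that paper, and without its conditions on the tails of $\psi$ and on the bandwidths. The bound \eqref{eq:BL} plays no part in the Appendix.

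\subsection{A lower bound on the minimax risk}

\begin{defin}
For $\nu_0\in W_2^{ac}(\R)$ and $\sigma>0$, let $\DD(\R,\nu_0,\sigma^2)$ be the class of square-integrable random measures $\bnu\in W_2^{ac}(\R)$ with barycenter $\nu_0$ and $\var(\bnu)<\sigma^2$.
\end{defin}

\begin{theo}\label{theo:lower}
Let $\sigma>0$, and let $\FF\subset W_2^{ac}(\R)$ contain all the translates of some measure $\mu$. Then, for all $n,p_1,\ldots,p_n\ge1$,
\[
\inf_{\hat\bnu}\ \sup_{\nu_0\in\FF}\ \sup_{\bnu\in\DD(\R,\nu_0,\sigma^2)}\E\big[d_W(\hat\bnu,\nu_0)\big]\ge\frac38\,\sigma\,n^{-1/2},
\]
where $\hat\bnu$ ranges over the measurable $W_2(\R)$-valued functions of data generated according to Assumption \ref{A2}.
\end{theo}

In \cite[Theorem 3.4]{BGKL16}, the class $\FF$ contains all Gaussian laws with variance bounded by some $A>0$, and the lower bound is $\frac14e^{-2}\min(A^{1/2},\sigma)\,n^{-1/2}$. That statement follows from Theorem \ref{theo:lower} with $\mu=N(0,A/2)$, since $3/8>e^{-2}/4$.

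\begin{rem}
For $B>0$, the class $\FF=\{\nu_0\in W_2^{ac}(\R):J_2(\nu_0)\le B\}$ is invariant under translation, and it contains the uniform laws on short intervals. Suppose that $\min_ip_i\ge n$. By Theorem \ref{theo:lower}, Corollary \ref{coro:upper} and \eqref{eq:BL}, the minimax risk over this class lies between $\frac38\sigma n^{-1/2}$ and $(\sigma^2+2B)^{1/2}n^{-1/2}$, and $\neb$ satisfies the upper bound.
\end{rem}

\section{Conclusion and perspectives}\label{sec:conclusion}

The risk formula rests on two facts: sorting commutes with nondecreasing maps, and a point of random rank in an iid sample has the law of a single observation. The first fact ties the argument to the real line.

The lower bound rests on the fact that $n$ units often miss an event of probability $1/(4n)$. It uses large translations, which the class of \cite{BGKL16} allows, and it would not apply as it stands to a class with bounded supports. Like the original bound, it does not depend on the $p_i$. The sharp minimax rate for small samples is not addressed here.

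\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{theo:exact}}\label{app:exact}

Let $T$ and $(U_{i,j})_{i\le n,\,j\le p_i}$ be iid uniform variables on $(0,1)$, independent of $\bnu_1,\ldots,\bnu_n$. We may take $X_{i,j}=\bF_i^-(U_{i,j})$, since this gives the joint law prescribed by Assumption \ref{A2}. Let $U^*_{i,1}\le\cdots\le U^*_{i,p_i}$ be the ordered $i$-th row, and put
\[
S_i=U^*_{i,\lceil p_iT\rceil}.
\]
The rank $\lceil p_iT\rceil$ is uniform on $\{1,\ldots,p_i\}$ and independent of the row. Thus $S_i$ is an entry of the row picked at random, so it is uniform on $(0,1)$. It is also independent of $\bnu_i$.

As $\bF_i^-$ is nondecreasing, $X^*_{i,\lceil p_iT\rceil}=\bF_i^-(S_i)$. By \eqref{eq:estim}, the risk $\E[d_W^2(\neb,\nu_0)]$ is therefore the second moment of
\begin{equation}\label{eq:split}
\frac1n\sum_{i=1}^n\bF_i^-(S_i)-F_0^-(T)=\frac1n\sum_{i=1}^nA_i+\frac1n\sum_{i=1}^nB_i+C,
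\end{equation}
where
\[
A_i=\bF_i^-(S_i)-F_0^-(S_i),\qquad B_i=F_0^-(S_i)-m_{p_i}(T),\qquad C=\frac1n\sum_{i=1}^nm_{p_i}(T)-F_0^-(T).
\]
These $2n+1$ variables are square-integrable, because $S_i$ and $T$ are uniform and $S_i$ is independent of $\bnu_i$. They are pairwise orthogonal, for the following two reasons.
\begin{itemize}
\item Given $T$ and all the $U_{i,j}$, the $B_i$ and $C$ are constant. The $A_i$ are then independent, and they are centered because $\E[\bF_i^-]=F_0^-$.
\item Given $T$ alone, $C$ is constant. The $B_i$ are then independent, and they are centered because $F_0^-(U^*_{i,j})$ has the law of $Y^*_{j:p_i}$.
\end{itemize}
Conditioning on $S_i$ gives $\E[A_i^2]=\var(\bnu)$, and conditioning on $T$ gives $\E[B_i^2]=v_{p_i}$. Finally, $\E[C^2]$ is the last term of \eqref{eq:exact}. Pythagoras' theorem in \eqref{eq:split} proves \eqref{eq:exact}.

For equal sizes, \eqref{eq:exact} is \eqref{eq:equal1}. For $n=1$ and $\bnu\equiv\nu_0$, it reads $e_p=v_p+\|m_p-F_0^-\|^2$, which turns \eqref{eq:equal1} into \eqref{eq:equal2}. \qed

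\subsection{Proof of Corollary \ref{coro:upper}}

Keep the notation of Section \ref{app:exact} and put $D_i=F_0^-(S_i)-F_0^-(T)$, so that $\E[D_i^2]=e_{p_i}$. Since $\frac1n\sum_iB_i+C=\frac1n\sum_iD_i$, the risk equals $\var(\bnu)/n+\E[(\frac1n\sum_iD_i)^2]$. Minkowski's inequality gives the first claim.

Next, $D_i$ is the conditional expectation of $\bF_i^-(S_i)-\bF_i^-(T)$ given $(S_i,T)$, and the latter variable has second moment $\E[d_W^2(\tilde\bnu_i,\bnu_i)]$. Jensen's inequality gives the second claim. \qed

\subsection{Proof of Corollary \ref{coro:smooth}}

In \eqref{eq:kernel} we have $b_1,b_2\le1/2$. One of $y$ and $1-y$ is at least $1/2$, so $\min(b_1,b_2)\le2h^2$ by Chebyshev's inequality and the symmetry of $\psi$. The density of $\kappa_h^y$ is thus at most $2\psi_h(x-y)+4h^2$, and
\[
\int_0^1(x-y)^2\,d\kappa_h^y(x)\le2h^2+\tfrac43h^2\le4h^2 .
\]
Recall that $d_W^2$ is the least mean squared displacement over all couplings. Spreading each atom $X_{i,j}$ according to $\kappa_{h_i}^{X_{i,j}}$ therefore shows that $d_W(\hat\bnu_i^{h_i},\tilde\bnu_i)\le2h_i$. Averaging the quantile functions gives $d_W(\seb,\neb)\le\frac2n\sum_ih_i$. The claim follows from the triangle inequality, Jensen's inequality and Corollary \ref{coro:upper}. \qed

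\subsection{Proof of Theorem \ref{theo:lower}}

Let $\mu^t$ be the translate of $\mu$ by $t$, whose quantile function is $F_\mu^-+t$. Put $\varepsilon=1/(4n)$ and $L=2\sigma\sqrt n$. For each sign, let $\bnu^\pm$ equal $\mu^{\pm L}$ with probability $\varepsilon$, and $\mu$ otherwise. The barycenter of $\bnu^\pm$ is $\mu^{\pm\varepsilon L}\in\FF$, and
\[
\var(\bnu^\pm)=\varepsilon(1-\varepsilon)L^2=(1-\varepsilon)\sigma^2<\sigma^2 .
\]
So both models are admissible.

In either model, with probability $(1-\varepsilon)^n\ge1-n\varepsilon=3/4$, no unit is translated. Conditionally on this event, all the observations are iid with law $\mu$. Write $\E_\pm$ for the expectation in the two models, and $\E_0$ for the expectation under iid sampling from $\mu$. For any estimator $\hat\bnu$, the triangle inequality gives
\begin{align*}
\E_+\big[d_W(\hat\bnu,\mu^{\varepsilon L})\big]+\E_-\big[d_W(\hat\bnu,\mu^{-\varepsilon L})\big]
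&\ge\tfrac34\,\E_0\big[d_W(\hat\bnu,\mu^{\varepsilon L})+d_W(\hat\bnu,\mu^{-\varepsilon L})\big]\\
&\ge\tfrac34\cdot2\varepsilon L=\tfrac34\,\sigma\,n^{-1/2}.
\end{align*}
One of the two risks on the left is therefore at least $\frac38\sigma n^{-1/2}$. \qed

\end{document}
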